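\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Uniform conditioned limit theorems]{Uniform conditioned limit theorems\\ for hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a centred H\"older observable, not a coboundary, on a mixing subshift of finite type with a Gibbs measure. Grama, Quint and Xiao proved limit theorems for the Birkhoff sum $t+S_nf$ conditioned to stay non-negative, after averaging over $t$ in a compact set, and asked what happens for fixed $t$. We prove a conditioned local limit theorem with no averaging and no arithmeticity assumption, uniformly over all starting and terminal points, and a conditioned central limit theorem with the optimal rate $n^{-1/2}$. Both are two-sided bounds in which the barrier is moved by an exponentially small amount. This shift cannot be removed. The expected asymptotics for fixed $t$ hold outside a countable set, but we construct observables for which they fail at infinitely many $t$, and we compute the upper and lower limits.
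\end{abstract}

\subjclass[2020]{Primary 37A50, 37D20; Secondary 60F05, 60J05}
\keywords{Conditioned local limit theorem; Berry--Esseen bound; exit time; harmonic measure; subshift of finite type}
\maketitle
\tableofcontents

\section{Statement of the results and motivation}

\subsection{Main results}
Throughout the paper, $(\X,T)$ is a topologically mixing two-sided subshift of finite type, $\nu$ is the Gibbs measure of a H\"older potential, and $f$ is a real H\"older continuous function on $\X$ which satisfies $\nu(f)=0$ and is not a coboundary. Put
\[
S_nf=\sum_{k=0}^{n-1}f\circ T^k,\qquad \check S_nf=S_nf\circ T^{-n},\qquad
\tau_t=\inf\{k\ge1:\ t+S_kf<0\}.
\]
The asymptotic variance $\sigma^2=\lim_n n^{-1}\int(S_nf)^2d\nu$ is positive. By the \emph{reversed system} we mean $(\X,T^{-1},\nu)$ with the observable $-f\circ T^{-1}$, whose Birkhoff sums are $-\check S_nf$.

Grama, Quint and Xiao \cite{GQX} showed that $S_nf(x)\one_{\{\tau_t(x)>n\}}\nu(dx)dt$ converges vaguely to a Radon measure $\mu^f$ on $\X\times\R$, the harmonic measure. Its marginal on $\R$ has a non-decreasing right continuous density $V$. Let $\check V$ be the corresponding function for the reversed system. For non-arithmetic $f$ and bounded intervals $I_0,I$, their local limit theorem \cite[Theorem 1.7]{GQX} gives
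\[
\lim_{n\to\infty}n^{3/2}\int_{I_0}\nu(t+S_nf\in I,\ \tau_t>n-1)\,dt
=\frac{2}{\sqrt{2\pi}\,\sigma^3}\int_{I_0}V(t)\,dt\int_I\check V(s)\,ds .
\]
Their other main theorems are also integrated in $t$, and they leave the case of a fixed $t$ as an open problem. Our aim is to remove the integration, the compactness and the non-arithmeticity, and to settle this problem.

We first describe the harmonic measure. Let
\[
D=\sup_{k\ge1}(-S_kf),\qquad \check D=\sup_{k\ge1}\check S_kf ,
\]
so that $\{D\le t\}=\{\tau_t=\infty\}$.

\begin{theorem}\label{thmW}
There is a unique Borel measure $W$ on $\X$, carried by $\{D<\infty\}$, such that
\[
\mu^f(dx,dt)=\one_{\{D(x)\le t\}}W(dx)\,dt .
\]
It depends only on the cohomology class of $f$. For every $t\in\R$ we have $V(t)=W(D\le t)$ and
\[
V(t-)\le\liminf_{n\to\infty}\int_{\{\tau_t>n\}}S_nf\,d\nu\le\limsup_{n\to\infty}\int_{\{\tau_t>n\}}S_nf\,d\nu\le V(t).
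\]
\end{theorem}

We write $\check W$ for the measure attached to the reversed system, so that $\check V(s)=\check W(\check D\le s)$. Let $\phi_r$ be the centred normal density of variance $r$. The main terms below are built from the heat kernel of the half-line:
\begin{gather*}
p_r(t,u)=\phi_r(u-t)-\phi_r(u+t),\\
H_r(t,u)=\int_u^\infty p_r(t,y)\,dy,\qquad q_r(t,u)=\frac{p_r(t,u)}{tu}.
\end{gather*}
The function $q_r$ extends to a smooth positive function on $\R^2$, and $q_r(0,0)=2(2\pi)^{-1/2}r^{-3/2}$. For the remainder terms we set $t_+=\max\{t,0\}$ and
\[
\kappa_n(t)=\min\Big\{1,\frac{1+t_+}{\sqrt n}\Big\},\qquad \ee_m=8\sum_{j\ge m}\var_jf,
\]
where $\var_jf=\sup\{|f(x)-f(x')|:x_i=x_i'\text{ for }|i|<j\}$. The sequence $\ee_m$ decays exponentially. It vanishes for large $m$ if $f$ is locally constant.

The next result is a conditioned central limit theorem with a Berry--Esseen bound. For $u=0$ it describes the probability $\nu(\tau_t>n)$.

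\begin{theorem}\label{thmBE}
There is a constant $C$ such that for all integers $n,m\ge1$, all $t\in\R$ and all $u\ge0$,
\[
H_{\sigma^2n}\big(V(t-\ee_m),u\big)-R\ \le\ \nu(t+S_nf\ge u,\ \tau_t>n)\ \le\ H_{\sigma^2n}\big(V(t+\ee_m),u\big)+R,
\]
where $R=C\kappa_n(t)\big(n^{-1/2}+m/n\big)$.
\end{theorem}

With $m=\lfloor\sqrt n\rfloor$ the remainder is $O(\kappa_n(t)/\sqrt n)$ and the shift is $O(e^{-c\sqrt n})$. This order of the remainder is optimal. Indeed, for the simple random walk the shift is zero, and for integers $t\ge0$ the probability has jumps in $u$ of order $\kappa_n(t)/\sqrt n$.

We turn to the local limit theorem. The function $f$ is \emph{arithmetic} if $f-\beta-b\circ T+b$ takes its values in $a\Z$ for some $a>0$, $\beta\in\R$ and some H\"older function $b$. There is then a largest such $a$ (see Section \ref{secfree}). We fix $\beta$ and $b$ for this $a$, and put $G=a\Z$ and $\lambda_\gamma=a\sum_{v\in G}\delta_{\gamma+v}$ for $\gamma\in\R$. If $f$ is non-arithmetic, we put $G=\R$, $\beta=0$, $b=0$, and $\lambda_\gamma$ is the Lebesgue measure for every $\gamma$.

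For a bounded interval $I$ and $\ee\in\R$, let $I^{\ee}$ be the interval of the same type whose endpoints have been moved outwards by $\ee$. If $\ee<0$ they move inwards, and $I^\ee$ may be empty. Given cylinders $B,B'\subset\X$, possibly equal to $\X$, define
\[
\Lambda_n^{\ee}(t,I)=\int_{B\cap\{D\le t+\ee\}}\int_{B'}
\lambda_{t+n\beta+b(x')-b(x)}\Big(I^\ee\cap[\check D(x')-\ee,\infty)\Big)\,\check W(dx')\,W(dx).
\]
For non-arithmetic $f$ and $B=B'=\X$, this reduces to $\Lambda_n^0(t,I)=V(t)\int_I\check V(s)ds$. The following is our main result.

\begin{theorem}\label{thmLLT}
Fix $L>0$ and cylinders $B,B'$. There are a constant $C$ and a sequence $r_n\to0$, with $r_n=n^{-1/2}$ if $f$ is arithmetic, such that the following holds. For all $n\ge2$, $m\ge1$, $t,u\in\R$ and all intervals $I\subset[u-L,u+L]$, the probability
\[
\Pi_n(t,I)=\nu\big(x\in B:\ T^nx\in B',\ t+S_nf(x)\in I,\ \tau_t(x)>n-1\big)
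\]
satisfies
\[
q_{\sigma^2n}(t,u)\,\Lambda_n^{-\ee_m}(t,I)-R\ \le\ \Pi_n(t,I)\ \le\ q_{\sigma^2n}(t,u)\,\Lambda_n^{\ee_m}(t,I)+R,
\]
where
\[
R=C\,\frac{\kappa_n(t)\kappa_n(u)}{\sqrt n}\Big(r_n+\sqrt{\frac mn}\Big).
\]
\end{theorem}

The factor $\kappa_n(t)\kappa_n(u)/\sqrt n$ is the order of the heat kernel $p_n(t,u)$ in the whole diffusive range $t,u\ge1$, $|t-u|=O(\sqrt n)$. Thus one formula covers the regimes $n^{-3/2}$, $n^{-1}$ and $n^{-1/2}$ and all transitions between them. We make no claim about relative errors in the large deviation range. Integrating over $t$ in a compact set recovers \cite[Theorem 1.7]{GQX}. The choice $B=B'=\X$, $u=0$, $I=[-\|f\|_\infty,0)$ describes $\nu(\tau_t=n)$ uniformly in $t$.

No rate $r_n$ can be prescribed for the non-arithmetic class. Take independent steps uniform on $\{\pm1,\pm\gamma\}$ with $\gamma$ irrational, and a large integer $t$. If $|\gamma-i/j|\le1/(4jn)$, then $t+S_nf$ misses the interval $t+(\frac1{4j},\frac3{4j})$, which forces $r_n+n^{-1/2}\ge c/j$. For a suitable Liouville number $\gamma$, this happens with $n$ as large as we please in terms of $j$.

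Now we fix the starting point.

\begin{corollary}\label{corfixed}
Let $t$ be a continuity point of $V$. Then, as $n\to\infty$, uniformly in $s\ge0$,
\begin{align}
\int_{\{\tau_t>n\}}S_nf\,d\nu&\longrightarrow V(t),\label{lim1}\\
\sqrt n\,\nu\big(t+S_nf\ge s\sigma\sqrt n,\ \tau_t>n\big)&\longrightarrow\frac{2V(t)}{\sqrt{2\pi}\,\sigma}\,e^{-s^2/2}.\label{lim2}
\end{align}
If $f$ is non-arithmetic, then also, for every bounded interval $I$,
\begin{equation}\label{lim3}
n^{3/2}\,\nu\big(t+S_nf\in I,\ \tau_t>n-1\big)\longrightarrow\frac{2V(t)}{\sqrt{2\pi}\,\sigma^3}\int_I\check V(s)\,ds .
\end{equation}
\end{corollary}

\begin{corollary}\label{corrate}
For all $t$ outside a set of Hausdorff dimension zero, the error in \eqref{lim2} is $O(n^{-1/2})$. If $f$ is arithmetic and $B,B',I$ are fixed, then for all $t$ outside a set of Hausdorff dimension zero,
\[
\Pi_n(t,I)=\frac{2\Lambda_n^0(t,I)}{\sqrt{2\pi}\,\sigma^3n^{3/2}}+O\Big(\frac{\log n}{n^2}\Big).
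\]
The implied constants depend on $t$.
\end{corollary}

For locally constant $f$ the limits \eqref{lim1}--\eqref{lim3} hold at the jumps of $V$ as well, and one might expect the same for all $f$. The next theorem shows that this is false on every system $(\X,T,\nu)$.

\begin{theorem}\label{thmcounter}
Let $f_0$ be locally constant, with $\nu(f_0)=0$, and not a coboundary. There are a H\"older function $f$ cohomologous to $f_0$ and sequences $n_i^\pm\to\infty$ with the following properties.
\begin{enumerate}
\item The function $V$ attached to $f$ is a pure jump function with infinitely many jumps.
\item For every $t\in\R$, the limits \eqref{lim1}, \eqref{lim2} and, if $f_0$ is non-arithmetic, \eqref{lim3} hold along $(n_i^+)$. Along $(n_i^-)$ they hold with $V(t-)$ in place of $V(t)$.
\end{enumerate}
In particular, $\sqrt n\,\nu(\tau_t>n)$ has no limit for infinitely many $t$.
\end{theorem}

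Hence both outer inequalities of Theorem \ref{thmW} can be equalities, and $\ee_m$ cannot be replaced by $0$ in Theorems \ref{thmBE} and \ref{thmLLT}. On the other hand, $V$ often has no jumps at all.

\begin{proposition}\label{propcont}
\textup{(1)} If $\nu(|t+S_kf|\le\ee)=o(|\log\ee|^{-1/2})$ as $\ee\to0$ for each $k\ge1$, then $V$ is continuous at $t$.

\textup{(2)} There are functions $\rho$ of arbitrarily small H\"older norm such that the function $V$ attached to $f+\rho-\rho\circ T$ is continuous on $\R$.
\end{proposition}

All these statements pass to mixing Axiom A basic sets by symbolic coding \cite[Appendix III]{PP}. For example, the condition in (1) holds at every $t$ for a real analytic observable over a hyperbolic toral automorphism with the Lebesgue measure, since the sublevel sets of a non-zero analytic function have measure $O(\ee^c)$.

\subsection{Previous work and motivation}
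For independent increments, heat kernel approximations which are uniform in the starting and terminal points were obtained by Grama and Xiao \cite{GX24,GX25}, and our main terms are modelled on theirs. The optimal rate in the conditioned central limit theorem is due in that setting to Denisov, Tarasov and Wachtel \cite{DTW24,DTW26}; for asymptotic expansions see \cite{Tar}. For dependent increments, integral theorems for Markov walks are proved in \cite{GLL18}, with remainders which gain a small power of $n$. Local theorems are known for finite Markov chains \cite{GLL20} and for products of random matrices \cite{GQX1,GQX2}. In those models the exit time is a stopping time, and the asymptotics hold for every fixed starting point. For a Birkhoff sum the event $\{\tau_t>n\}$ depends on the whole future, and Theorem \ref{thmcounter} exploits exactly this.

The closest earlier work is \cite{GQX}. Corollary \ref{corfixed}, which has no rate and no uniformity in $t$, could also be extracted from its integrated statements by monotonicity in $t$. To our knowledge, Theorems \ref{thmBE}, \ref{thmLLT} and \ref{thmcounter} are new.

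Several of our tools come from these papers. The martingale approximation and the truncation of the transfer function are used in \cite{GQX}. Cutting the trajectory into three parts and reversing the last one is the method of \cite{DW,GLL20,GQX,GX25}. In Lemma \ref{lemrefl} we adapt from \cite{DTW24,DTW26} the idea of subtracting the reflected target and decomposing at the exit time. The measure $W$ is an analogue of the $\sigma$-finite measure of penalisation theory \cite{NRY}.

The additional ingredient is Proposition \ref{propkey}. We compare $\tau_t$ with the exit time of a martingale from a lower barrier, and we sum over the first moment at which the true barrier is crossed. Looking $m$ steps into the future then costs only a relative error $m/n$. This allows a very accurate truncation at both ends of the trajectory, as is needed for the optimal rate and in the arithmetic case. No conditioned limit theorem is taken from the literature.

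\section{Background and auxiliary statements}

Dividing $f$ by $\sigma$, we assume from now on that $\sigma=1$. The constants $C$, and those implied by $O(\cdot)$, depend only on the system, on $f$, and on the quantities which are declared fixed. We write $\E$ for integration against $\nu$, and $\E(X;A)=\E(X\one_A)$.

\subsection{Conditional measures on the future}
We recall some standard facts; see \cite[Chapters 1--2]{PP} and \cite[Section 2]{GQX}. For $x\in\X$ let $x^-=(x_j)_{j<0}\in\X^-$ and $x^+=(x_j)_{j\ge0}\in\X^+$, and let $\nu^\pm$ be their laws. Put
\[
\xi_k(x)=(T^kx)^-,\quad \eta_k(x)=(T^kx)^+,\quad \F_k=\sigma(x_j:j<k),\quad \check\F_k=\sigma(x_j:j\ge-k).
\]
The measure $\nu$ has a H\"older density $J$ with respect to $\nu^-\otimes\nu^+$, which vanishes on the incompatible pairs. The conditional law of $x$ given $x^-=\xi$ is $\PP_\xi=\delta_\xi\otimes J(\xi,\cdot)\nu^+$. Under $\PP_\xi$ and under $\nu$, the law of $T^kx$ given $\F_k$ is $\PP_{\xi_k}$ for $k\ge0$. We call this the Markov property.

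The normalized Ruelle operator $\LL$ on $\X^+$ satisfies $\nu^+(\varphi\cdot\Psi\circ T)=\nu^+(\Psi\,\LL\varphi)$ and has a spectral gap on H\"older functions. The flip $(x_j)\mapsto(x_{-1-j})$ turns the reversed system into a system of the same kind, and exchanges $\F_k$ with $\check\F_k$. Its normalized Ruelle operator is the transition operator of the chain $(\xi_k)$. Every statement below therefore has a reversed version.

\subsection{Martingale approximation}
By \cite[Proposition 2.6]{GQX}, a centred H\"older function is cohomologous to a H\"older function of $x^+$ annihilated by $\LL$. We apply this to both systems. It gives H\"older functions $g,h,f_+,\check h$ such that
\[
f=g+h\circ T-h=f_++\check h\circ T-\check h,
\]
where $g$ is $\F_1$-measurable with $\E_\xi g=0$ for all $\xi$, and $f_+$ depends only on $x^+$ with $\LL f_+=0$. Then $M_k=S_kg$ is an $(\F_k)$-martingale with bounded increments, $\check M_k=-\check S_kf_+$ is its reversed counterpart, and
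\begin{equation}\label{mart}
S_kf=M_k+h\circ T^k-h,\qquad -\check S_kf=\check M_k+\check h\circ T^{-k}-\check h .
\end{equation}
Since $\nu(g^2)=\sigma^2=1$, the spectral gap provides a bounded function $Q$ on $\X^-$ with
\begin{equation}\label{poisson}
Q(\xi)-\E_\xi Q(\xi_1)=\E_\xi g^2-1 .
\end{equation}

Put $e_m=\ee_m/8$. The function $M_k\circ T^{-k}$ depends only on $x^-$. So if $x$ and $x'$ have the same past, \eqref{mart} gives
\[
h(x)-h(x')=\sum_{k\ge1}\big(f(T^{-k}x)-f(T^{-k}x')\big).
\]
Consequently $h_m(x)=\min\{h(x'):x'_j=x_j\text{ for }j<m\}$ is $\F_m$-measurable and is within $e_m$ of $h$. Define the $\check\F_m$-measurable function $\check h_m$ symmetrically. Thus
\begin{equation}\label{trunc}
\|h-h_m\|_\infty\le e_m,\qquad \|\check h-\check h_m\|_\infty\le e_m\qquad(m\ge1).
\end{equation}

Let $\equiv$ denote equality modulo $G$, and put $\gamma^-=h-b$ and $\gamma^+=b-\check h$. As $S_kf\equiv k\beta+b\circ T^k-b$, we have
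\begin{equation}\label{coset}
M_k+\gamma^-\circ T^k\equiv k\beta+\gamma^-,\qquad -\check M_k+\gamma^+\circ T^{-k}\equiv k\beta+\gamma^+ .
\end{equation}
If $x$ and $x'$ have the same past, it follows that $\gamma^-(x)-\gamma^-(x')\equiv\gamma^-(T^{-k}x)-\gamma^-(T^{-k}x')$, and the right side tends to $0$. Hence $\gamma^-$ modulo $G$ is a function of $x^-$. Likewise $\gamma^+$ modulo $G$ is a function of $x^+$.

\subsection{Limit theorems without conditioning}\label{secfree}
Put $\ell=h-\check h$ and
\[
Y_n=M_n+\ell\circ T^n=S_nf+h-\check h\circ T^n=\ell+S_nf_+ .
\]
For $\xi\in\X^-$, $\eta\in\X^+$ and $n\ge0$, define a finite measure $\KK_n=\KK_n^{\xi,\eta}$ on $\R$ by
\[
\int\chi\,d\KK_n^{\xi,\eta}=\LL^n\big[J(\xi,\cdot)\,\chi(Y_n(\xi,\cdot))\big](\eta).
\]
Under $\PP_\xi$, the pair $(\eta_n,Y_n)$ has the law $\nu^+(d\eta)\KK_n^{\xi,\eta}(ds)$. By \eqref{coset}, the measure $\KK_n^{\xi,\eta}$ is carried by the coset of $G$ containing
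\[
\gamma_n(\xi,\eta)\equiv n\beta+\gamma^-(\xi)+\gamma^+(\eta).
\]
We need the following form of the classical limit theorems, compare \cite{GH}.

\begin{lemma}\label{lemfree}
\textup{(1)} Uniformly in $\xi$ and $y\in\R$, we have $\PP_\xi(M_n\le y)=\int_{-\infty}^y\phi_n+O(n^{-1/2})$.

\textup{(2)} Fix $c>0$. For all $\xi$, $\eta$, $y\in\R$, $n\ge1$ and all intervals $I\subset[y-c,y+c]$,
\[
\big|\KK_n^{\xi,\eta}(I)-\phi_n(y)\lambda_{\gamma_n(\xi,\eta)}(I)\big|\le\Delta_n(y).
\]
Here $\Delta_n(y)=Cn^{-3/2}(1+|y|e^{-y^2/8n})$ if $f$ is arithmetic. Otherwise $\Delta_n(y)$ is independent of $y$ and is $o(n^{-1/2})$. In both cases $\KK_n^{\xi,\eta}(I)\le C/\sqrt n$.
\end{lemma}

\begin{proof}
Let $\LL_s\varphi=\LL(e^{isf_+}\varphi)$, acting on H\"older functions. We use two spectral facts; see \cite[Chapter 4]{PP} and \cite[Section 5.1]{GQX}. First, there is $\delta>0$ such that for $|s|\le\delta$ the operator $\LL_s^n$ equals $e^{nP(s)}$ times a rank one projection, up to an exponentially small error. The projection is analytic in $s$ and equals $\nu^+$ at $s=0$, and $P(s)=-s^2/2+c_3s^3+O(s^4)$. Second, $\LL_s$ has spectral radius $1$ if $sf$ is cohomologous to a constant modulo $2\pi$, and on compact sets of other values of $s$ its powers decay exponentially and uniformly. The values of the former kind form a group, which is discrete by the first fact. This group is $\{0\}$ if $f$ is non-arithmetic. Otherwise it is $(2\pi/a)\Z$, which shows that the largest $a$ exists.

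The Fourier transform of $\KK_n$ is $\widehat\KK_n(s)=\LL_s^n[J(\xi,\cdot)e^{is\ell(\xi,\cdot)}](\eta)$, and $\nu^+(J(\xi,\cdot))=1$. Decreasing $\delta$ if necessary, we get for $|s|\le\delta$, uniformly in $\xi$ and $\eta$,
\begin{equation}\label{fourier}
\widehat\KK_n(s)=e^{-ns^2/2}(1+c_1s+c_3ns^3)+O\big((s^2+ns^4+n^2s^6)e^{-ns^2/4}+e^{-\delta n}\big),
\end{equation}
where $c_1=c_1(\xi,\eta)$ is bounded.

Integrating \eqref{fourier} in $\eta$ bounds $|\E_\xi e^{isY_n}-e^{-ns^2/2}|$. For $|s|\le n^{-2}$ we use the trivial bound $Cn|s|$ instead. Esseen's smoothing inequality on $[-\delta,\delta]$ then gives (1) for $Y_n$, hence for $M_n$.

If $f$ is arithmetic, Fourier inversion on $[-\pi/a,\pi/a]$ gives, for $v\equiv\gamma_n(\xi,\eta)$,
\[
|\KK_n(\{v\})-a\phi_n(v)|\le C\big(|\phi_n'(v)|+n|\phi_n'''(v)|+n^{-3/2}\big)\le Cn^{-3/2}(1+|v|e^{-v^2/4n}).
\]
Summing over $v\in I$ yields (2). If $f$ is non-arithmetic, and $\chi$ is continuous and integrable with Fourier transform supported in $[-A,A]$, then Fourier inversion gives $|\int\chi\,d\KK_n-\int\chi\phi_n|\le C_A\|\chi\|_1/n$. There are such functions with $\chi^-\le\one_I\le\chi^+$ and $\|\chi^\pm-\one_I\|_1\le2\pi/A$, the Beurling--Selberg functions \cite{Vaa}. So the error in (2) is at most $C/(A\sqrt n)+C_A/n$ for every $A\ge1$.
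\end{proof}

\subsection{General bounds for exit times}
For $z\ge0$ put
\[
Z_k=z+M_k,\qquad \theta=\theta_z=\inf\{k\ge1:Z_k<0\}.
\]
This is a stopping time, and $-\|g\|_\infty\le Z_\theta<0$. The reversed objects are $\check Z_k=y+\check M_k$ and $\check\theta=\check\theta_y$. We shall often use that $\kappa_k(z)\le\sqrt{n/k}\,\kappa_n(z)$ for $k\le n$.

\begin{lemma}\label{lembounds}
Fix $c>0$. For all $\xi$, $z\ge0$, $y\in\R$ and $1\le K\le n$,
\begin{align}
&\E_\xi(1+Z_n;\theta>n)\le C(1+z),\qquad \E_\xi\big((1+Z_n)M_n^2;\theta>n\big)\le C(1+z)n,\label{mom}\\
&\PP_\xi(\theta>n)\le C\kappa_n(z),\qquad \E_\xi(\theta\wedge n)\le Cn\kappa_n(z),\label{tail}\\
&\PP_\xi(\theta>n,\ |Z_n-y|\le c)\le C\kappa_n(z)\kappa_n(y)n^{-1/2},\label{loc}\\
&\PP_\xi\Big(\theta>n,\ \min_{K\le j\le n}Z_j\le c\Big)\le C\kappa_n(z)K^{-1/2},\label{ret1}\\
&\PP_\xi\Big(\theta>n,\ |Z_n-y|\le c,\ \min_{K\le j\le n-K}Z_j\le c\Big)\le C\kappa_n(z)\kappa_n(y)(nK)^{-1/2}.\label{ret2}
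\end{align}
The same bounds hold under $\nu$.
\end{lemma}

\begin{proof}
The process $X_k=Z_{k\wedge\theta}+1+\|g\|_\infty$ is a martingale with $X_k\ge1$. This gives the first bound in \eqref{mom}. On $\{\theta>k\}$ we have $M_k\le X_k$, so the conditional mean of the next increment of $X_kM_{k\wedge\theta}^2$ is
\[
(X_k+2M_k)\E_{\xi_k}g^2+\E_{\xi_k}g^3\le CX_k .
\]
Summing over $k<n$ gives the second bound.

For \eqref{tail} we may assume $z\le\sqrt n$. Let $\vartheta$ be the exit time of $Z$ from $[0,\sqrt n]$. Optional stopping gives $\E_\xi(Z_{\vartheta\wedge k})_+\le z+C$. By \eqref{poisson}, $Z_k^2-k+Q(\xi_k)$ is a martingale, so
\[
\E_\xi(\vartheta\wedge k)\le C+\E_\xi Z_{\vartheta\wedge k}^2\le C(1+z)\sqrt n .
\]
Hence $\PP_\xi(\theta>n)\le\PP_\xi(\vartheta>n)+\PP_\xi(Z_\vartheta>\sqrt n)\le C(1+z)/\sqrt n$. The bound on $\E_\xi(\theta\wedge n)$ follows by summation.

For \eqref{loc}, let $n\ge3$ and $N=\lfloor n/3\rfloor$. By \eqref{mart}, $Z_{n-j}=Z_n+\check M_j\circ T^n+O(1)$. So on the event in question
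\[
\theta>N,\qquad \check\theta_{y_++C}\circ T^n>N,\qquad |Z_N+Y_{n-2N}\circ T^N-y-\check M_N\circ T^n|\le C .
\]
The variables $\check M_j\circ T^n$, $j\le N$, are functions of $\eta_{n-N}$. We condition on $\F_N$ and use the last assertion of Lemma \ref{lemfree}. The probability is then at most $Cn^{-1/2}\PP_\xi(\theta>N)\nu(\check\theta_{y_++C}>N)$, and \eqref{tail} applies to both factors.

Taking $y=0$ in \eqref{loc}, we get in particular
\begin{equation}\label{near}
\PP_\xi(\theta>j,\ Z_j\le c)\le C\kappa_j(z)/j\le C\sqrt n\,\kappa_n(z)j^{-3/2}\qquad(1\le j\le n).
\end{equation}
By the Markov property at time $j$, the left sides of \eqref{ret1} and \eqref{ret2} are therefore at most
\[
C\sqrt n\,\kappa_n(z)\sum_{j=K}^{n}j^{-3/2}(n-j+1)^{-1/2}
\quad\text{and}\quad
Cn\,\kappa_n(z)\kappa_n(y)\sum_{j=K}^{n-K}j^{-3/2}(n-j)^{-3/2},
\]
respectively. These sums are $O((nK)^{-1/2})$ and $O(n^{-3/2}K^{-1/2})$.
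\end{proof}

\section{The harmonic measure and the proof of Theorem \ref{thmW}}

Put $U(\xi,z)=z-\E_\xi Z_\theta$, so that $z\le U(\xi,z)\le z+\|g\|_\infty$. By the Markov property,
\[
U(\xi_k,Z_k)\one_{\{\theta>k\}}=Z_{k\wedge\theta}-\E(Z_\theta\mid\F_k),
\]
and this is a non-negative martingale. Kolmogorov's extension theorem gives a finite measure $W^z$ on $\X$, carried by $\{\theta_z=\infty\}$, such that
\begin{equation}\label{Wz}
W^z(A)=\E\big(U(\xi_k,Z_k);\ A,\ \theta_z>k\big)\qquad(A\in\F_k,\ k\ge0).
\end{equation}
For $z\le z'$, $A\in\F_k$ and $n\ge k$, the numbers $W^{z'}(A\cap\{\theta_z>n\})$ and $W^z(A)$ differ by at most $(z'-z+C)\nu(\theta_z>n)$. Letting $n\to\infty$ shows that $W^z$ is the restriction of $W^{z'}$ to $\{\theta_z=\infty\}$. We define $W=\sup_zW^z$.

The measure $W$ is carried by $\bigcup_z\{\theta_z=\infty\}=\{D<\infty\}$. It is built from $g$ alone, and the same $g$ serves for the whole cohomology class. From the bounds on $U$ and from \eqref{mart},
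\begin{equation}\label{mass}
z\le W(\theta_z=\infty)\le z+C,\qquad |W(D\le t)-t_+|\le C .
\end{equation}
For fixed $c$, \eqref{near} and \eqref{Wz} give
\begin{equation}\label{trans}
W^z(Z_k\le c)\le C(1+z)k^{-3/2}.
\end{equation}
By the Borel--Cantelli lemma, $S_kf\to+\infty$ holds $W$-almost everywhere, so the supremum defining $D$ is attained $W$-almost everywhere. Finally, $W$ has no atoms. Indeed, the density in \eqref{Wz} is $O(1+z+k)$, while cylinders of length $k$ have exponentially small $\nu$-measure.

\begin{proof}[Proof of Theorem \ref{thmW}]
Let $t$ range over a compact set, and choose $z$ so large that $\tau_t\le\theta_z$. The measure $W_n=U(\xi_n,Z_n)\one_{\{\theta>n\}}\nu$ agrees with $W^z$ on $\F_n$, so it converges weakly to $W^z$. For continuous $\varphi\ge0$ on $\X$, \eqref{mart} and \eqref{tail} give
\[
\E(\varphi\,S_nf;\tau_t>n)=W_n(\varphi\one_{\{\tau_t>n\}})+O(\|\varphi\|_\infty n^{-1/2}).
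\]
By \eqref{trans}, $W_n(K<\tau_t\le n)\le CK^{-1/2}$. The set $\{\tau_t>K\}$ is closed, and its interior contains $\{D<t\}$. We apply the portmanteau theorem and then let $K\to\infty$. It follows that all limit points of $\E(\varphi\,S_nf;\tau_t>n)$ lie between $W(\varphi\one_{\{D<t\}})$ and $W(\varphi\one_{\{D\le t\}})$.

These two numbers coincide for $t$ outside a countable set which does not depend on $\varphi$. Dominated convergence in $t$ gives the formula for $\mu^f$, and hence $V(t)=W(D\le t)$. The case $\varphi=1$ gives the stated inequalities. Uniqueness holds because $W(A)=\mu^f(A\times[t,t+1])$ for $A\subset\{D\le t\}$.
\end{proof}

\section{Conditioned limit theorems for smooth target functions}

\subsection{The martingale barrier}
An \emph{$n$-profile} is a smooth function $w(r,z)$ on $[0,n]\times\R$ which is odd in $z$ and satisfies
\[
\partial_rw=\tfrac12\partial_z^2w,\qquad |\partial_z^jw|\le n^{-j/2}\quad(0\le j\le4).
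\]
Its restriction to $[0,n']\times\R$ is an $n'$-profile for $n'\le n$. Put $\omega(r,z)=w(r,z)/z$ and $\varpi_n(z)=1/\max\{\sqrt n,|z|\}$. Note that $(1+z_+)\varpi_n(z)\le2\kappa_n(z)$. We have $|\omega(r,z)|\le\varpi_n(z)$ and
\begin{align}
|\omega(r',z')-\omega(r,z)|&\le2\varpi_n(z)\Big(\frac{|r'-r|}{n}+\frac{|z'-z|}{\sqrt n}\Big),\label{om1}\\
|\omega(r,z)-\omega(r,0)|&\le2n^{-1/2}\min\{1,z^2/n\}.\label{om2}
\end{align}
For $|z|\le\sqrt n$ these bounds follow from $\omega(r,z)=\int_0^1\partial_zw(r,sz)ds$ and $\partial_z^2w(r,0)=0$. For $|z|>\sqrt n$ one uses $\partial_r\omega=\partial_z^2w/(2z)$ and, at a fixed time, the identity $z(\omega(z')-\omega(z))=w(z')-w(z)-(z'-z)\omega(z')$.

Our profiles will come from the heat kernel. For $r\ge n/3$ and $0\le j\le4$,
\begin{equation}\label{heat}
|\partial_z^jH_r(z,u)|\le Cn^{-j/2},\qquad |\partial_z^jp_r(z,y)|\le Cn^{-(j+1)/2}\min\{1,|y|/\sqrt n\}.
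\end{equation}

\begin{lemma}\label{lemsmooth}
Uniformly in $\xi$, $z\ge0$, $n\ge1$ and the $n$-profile $w$,
\[
\E_\xi\big(w(0,Z_n);\theta>n\big)=U(\xi,z)\,\omega(n,z)+O\big(\kappa_n(z)/\sqrt n\big).
\]
\end{lemma}

\begin{proof}
Let $X_k=w(n-k,Z_k)+\frac12\partial_z^2w(n-k,Z_k)Q(\xi_k)$. By Taylor's formula and the heat equation,
\begin{multline*}
\E_\xi(X_{k+1}-X_k\mid\F_k)\\
=\tfrac12\partial_z^2w(n-k,Z_k)\big(\E_{\xi_k}g^2-1+\E_{\xi_k}Q(\xi_1)-Q(\xi_k)\big)+O(n^{-3/2}).
\end{multline*}
The bracket vanishes by \eqref{poisson}. We sum over $k<\theta\wedge n$ and use \eqref{tail}. Since $n^{-1}\le\kappa_n(z)/\sqrt n$, this gives
\[
\E_\xi w(n-\theta\wedge n,Z_{\theta\wedge n})=z\,\omega(n,z)+O(\kappa_n(z)/\sqrt n).
\]
On $\{\theta\le n\}$ we have $w(n-\theta,Z_\theta)=Z_\theta\,\omega(n,0)+O(\theta n^{-3/2})$, by \eqref{om1} and \eqref{om2}. Also $\omega(n,0)\E_\xi(Z_\theta;\theta>n)=O(\kappa_n(z)/\sqrt n)$. Using \eqref{tail} again, we obtain
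\[
\E_\xi(w(0,Z_n);\theta>n)=z\,\omega(n,z)+(U(\xi,z)-z)\,\omega(n,0)+O(\kappa_n(z)/\sqrt n).
\]
As $U-z$ is bounded, \eqref{om2} allows us to replace $\omega(n,0)$ by $\omega(n,z)$.
\end{proof}

\subsection{Barriers depending on the future}

\begin{proposition}\label{propkey}
Fix $c>0$. Let $z\ge0$, $1\le m\le n/4$, $0\le m_0\le m$ and $K=\lfloor n/4\rfloor$. Let $w$ be an $n$-profile, and let $\varphi$ be $\F_{m_0}$-measurable with $|\varphi|\le1$. For $k\ge1$ let $A_k\in\F_{k+m}$ be an event containing $\{Z_k>c\}$, and write $A_{[k]}=\bigcap_{1\le i\le k}A_i$ for $0\le k\le\infty$. Then
\[
\Big|\E\big(\varphi\,w(0,Z_n);A_{[K]},\,\theta>n\big)-\omega(n,z)\,W^z(\varphi\one_{A_{[\infty]}})\Big|
\le C\kappa_n(z)\Big(\sqrt{\frac{m_0+1}{n}}+\frac mn\Big).
\]
\end{proposition}

\begin{proof}
The events $E_k=A_{[k-1]}\setminus A_k$ are disjoint, belong to $\F_{k+m}$, and satisfy $E_k\subset\{Z_k\le c\}$. We have $\one_{A_{[K]}}=1-\sum_{k\le K}\one_{E_k}$, and we treat the terms separately.

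\emph{The term $1$.} We use the Markov property at time $m_0$ and Lemma \ref{lemsmooth}. By \eqref{mom}, $\E(\kappa_n(Z_{m_0});\theta>m_0)\le C\kappa_n(z)$. Hence
\[
\E(\varphi\,w(0,Z_n);\theta>n)=W^z\big(\varphi\,\omega(n-m_0,Z_{m_0})\big)+O(\kappa_n(z)/\sqrt n).
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, $W^z(|M_{m_0}|)\le C(1+z)\sqrt{m_0}$. Thus \eqref{om1} gives
\begin{equation}\label{term0}
\E(\varphi\,w(0,Z_n);\theta>n)=\omega(n,z)W^z(\varphi)+O\Big(\kappa_n(z)\sqrt{(m_0+1)/n}\Big).
\end{equation}

\emph{The terms $E_k$.} Let $k\le K$ and $j=k+m\le n/2$. By Lemma \ref{lemsmooth}, \eqref{om1} and \eqref{om2}, on $\{\theta>j\}$ we have
\[
\E\big(w(0,Z_n);\theta>n\mid\F_j\big)=U(\xi_j,Z_j)\,\omega(n,0)+O\Big((1+Z_j)\Big(\frac1n+\frac{j+Z_j^2}{n^{3/2}}\Big)\Big).
\]
Multiply by $\varphi\one_{E_k}$ and integrate. In the remainder we enlarge $E_k$ to $\{Z_k\le c\}$, which belongs to $\F_k$. We can then apply \eqref{mom} between the times $k$ and $k+m$, and \eqref{near} up to time $k$. This yields
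\[
\E(\varphi\,w(0,Z_n);E_k,\,\theta>n)=\omega(n,0)W^z(\varphi\one_{E_k})+O\Big(\frac{\kappa_n(z)}{k^{3/2}}\Big(\frac1{\sqrt n}+\frac{k+m}{n}\Big)\Big).
\]
The sum of these remainders over $k\le K$ is $O(\kappa_n(z)(n^{-1/2}+m/n))$.

\emph{Summation.} We have $\sum_{k\ge1}W^z(E_k)\le C$ uniformly in $z$, by \eqref{mass}. This is clear for $z\le c+1$. For larger $z$ the sum is at most $W(\theta_z=\infty)-W(\theta_{z-c-1}=\infty)$. By \eqref{om2} we may therefore replace $\omega(n,0)$ by $\omega(n,z)$ in all the terms $E_k$, at a total cost $O(\kappa_n(z)/\sqrt n)$. The same bound and \eqref{trans} give $\sum_{k>K}W^z(E_k)\le C\kappa_n(z)$. Since $|\omega|\le n^{-1/2}$, we may also extend the sum to all $k\ge1$ at that cost. Subtracting it from \eqref{term0} proves the proposition.
\end{proof}

\section{Effective conditioned limit theorems}

\subsection{Reflection}
We now pass from smooth targets to indicator functions. The next estimates are useful when $z$ is of order $\sqrt n$.

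\begin{lemma}\label{lemrefl}
\textup{(1)} Uniformly in $\xi$ and $z,u\ge0$,
\[
\PP_\xi(Z_n\ge u,\ \theta>n)=H_n(z,u)+O(n^{-1/2}).
\]

\textup{(2)} Fix $c>0$. There is a sequence $r_n'\to0$, with $r_n'=O(n^{-1/2})$ if $f$ is arithmetic, with the following property. Let $\Psi:\X^+\to[0,1]$ and $y:\X^+\to[0,\infty)$ be measurable, and let $I(\eta)\subset[y(\eta)-c,y(\eta)+c]$ be a measurable family of intervals. Then, for all $\xi$ and $z\ge0$,
\begin{multline*}
\E_\xi\big(\Psi(\eta_n);\ z+Y_n\in I(\eta_n),\ \theta>n\big)\\
=\int\Psi(\eta)\,p_n(z,y(\eta))\,\lambda_{z+\gamma_n(\xi,\eta)}(I(\eta))\,\nu^+(d\eta)+O\Big(\frac{r_n'}{\sqrt n}\,\nu^+(\Psi)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Since the increments are bounded, \eqref{near} gives $\PP_\xi(\theta=k)\le C/k$. So for any non-negative numbers $d_j$,
\begin{equation}\label{conv}
\E_\xi(d_{n-\theta};\theta\le n)\le\max_{n/2\le j\le n}d_j+\frac Cn\sum_{j=0}^nd_j .
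\end{equation}

(1) Let $\chi=\one_{[u,\infty)}-\one_{(-\infty,-u)}$. The probability to be estimated equals
\[
\E_\xi\chi(Z_n)-\E_\xi(\chi(Z_n);\theta\le n).
\]
By Lemma \ref{lemfree}(1), $\E_{\xi'}\chi(z'+M_j)=H_j(z',u)+O(j^{-1/2})$ for all $\xi'$ and all real $z'$. This takes care of the first term. It also shows that $\E_{\xi'}\chi(z'+M_j)=O((j+1)^{-1/2})$ when $|z'|\le\|g\|_\infty$. By the Markov property at time $\theta$ and \eqref{conv}, the second term is $O(n^{-1/2})$.

(2) Let $v(\eta)$ be the smallest element of $G$ which is at least $2y(\eta)+c+\|\ell\|_\infty+1$, and put $I'(\eta)=I(\eta)-v(\eta)$. This interval lies within a bounded distance of $-y(\eta)$. It has the same $\lambda_\gamma$-measure as $I(\eta)$ for every $\gamma$. Moreover $z+Y_n\notin I'(\eta_n)$ on $\{\theta>n\}$. With $\chi(\eta,s)=\Psi(\eta)(\one_{I(\eta)}-\one_{I'(\eta)})(s)$, the expectation to be estimated is therefore
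\[
\E_\xi\chi(\eta_n,z+Y_n)-\E_\xi\big(\chi(\eta_n,Z_\theta+Y_{n-\theta}\circ T^\theta);\theta\le n\big).
\]
We use Lemma \ref{lemfree}(2) with a larger constant $c$, and we let $\Delta_0$ be a large constant. The first term equals the asserted integral up to $2\nu^+(\Psi)\sup_y\Delta_n(y)$. For $|z'|\le\|g\|_\infty$, the approximations of $\KK_j(I(\eta)-z')$ and $\KK_j(I'(\eta)-z')$ cancel, because $\phi_j$ is even. Hence
\[
|\E_{\xi'}\chi(\eta_j,z'+Y_j)|\le2\int\Psi(\eta)\Delta_j(y(\eta))\,\nu^+(d\eta).
\]
The Markov property at time $\theta$ and \eqref{conv}, applied for each $\eta$, prove the claim with
\[
r_n'=\sqrt n\,\sup_y\Big(\max_{n/2\le j\le n}\Delta_j(y)+\frac1n\sum_{j=0}^n\Delta_j(y)\Big).
\]
This sequence tends to zero. In the arithmetic case $\Delta_j(y)\le C/j$ and $\sum_{j\ge0}\Delta_j(y)\le C$, uniformly in $y$, so that $r_n'=O(n^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thmBE}}\label{secBE}
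If $t<-\|f\|_\infty$, then $\tau_t=1$ and $V(t-\ee_m)=0$, and there is nothing to prove. Let $t\ge-\|f\|_\infty$. Define the events
\[
A_k^\pm=\{t+M_k+h_m\circ T^k-h_m\ge\mp2e_m\}\in\F_{k+m}.
\]
By \eqref{mart} and \eqref{trunc},
\begin{equation}\label{sand}
\{t+S_kf\ge4e_m\}\subset A_k^-\subset\{t+S_kf\ge0\}\subset A_k^+\subset\{t+S_kf\ge-4e_m\}.
\end{equation}
Put $z=t+c_0$, where the constant $c_0$ is so large that $z\ge1$ and $A_k^+\subset\{Z_k\ge0\}$. Then $\kappa_n(z)\le C\kappa_n(t)$, and $A_k^-\supset\{Z_k>c\}$ for a constant $c$.

By \eqref{tail} and \eqref{mass}, the probability and the main terms in the theorem are $O(\kappa_n(t))$. So we may assume $m\le n/20$. Let $N=\lfloor n/2\rfloor$, $K=\lfloor N/4\rfloor$ and
\[
E^\pm=A^\pm_{[K]}\cap\{Z_n\ge u,\ \theta>n\}.
\]
On $\{\theta>n\}$, replacing the condition $t+S_nf\ge u$ by $Z_n\ge u$ costs $O(\kappa_n(t)/\sqrt n)$, by \eqref{loc}. The event $\{K<\tau_t\le n<\theta\}$ has measure $O(\kappa_n(t)/\sqrt n)$, by \eqref{ret1}. In view of \eqref{sand}, the probability in the theorem thus lies between $\nu(E^-)$ and $\nu(E^+)$, up to an error of this order.

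By the Markov property at time $N$, Lemma \ref{lemrefl}(1) and \eqref{tail},
\[
\nu(E^\pm)=\E\big(H_{n-N}(Z_N,u);A^\pm_{[K]},\,\theta>N\big)+O(\kappa_n(t)/\sqrt n).
\]
By \eqref{heat}, $w(r,\cdot)=H_{n-N+r}(\cdot,u)$ is a bounded multiple of an $N$-profile. Proposition \ref{propkey} with $\varphi=1$ and $m_0=0$ gives
\[
\nu(E^\pm)=v^\pm\,\frac{H_n(z,u)}{z}+O\Big(\kappa_n(t)\Big(\frac1{\sqrt n}+\frac mn\Big)\Big),\qquad v^\pm=W(A^\pm_{[\infty]}).
\]
By \eqref{sand}, $V(t-\ee_m)\le v^-\le v^+\le V(t+\ee_m)$. In particular $|v^\pm-z|\le C$ by \eqref{mass}. So \eqref{om1} shows that the main term equals $H_n(v^\pm,u)+O(\kappa_n(t)/\sqrt n)$. As $H_n(\cdot,u)$ is increasing, the theorem follows. \qed

\section{Proof of Theorem \ref{thmLLT}}

\emph{Step 1: reductions.} If $t<-\|f\|_\infty$ or $u<-L-\|f\|_\infty$, then $\Pi_n(t,I)=\Lambda_n^{-\ee_m}(t,I)=0$. We exclude these cases and put
\[
z=t+c_0,\qquad y=u+c_0,
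\]
where $c_0$ is a large constant depending on $L$, so that in particular $z,y\ge1$. The symbols $Z,\theta$ refer to $z$, and $\check Z,\check\theta$ refer to $y$. Write $\pi_n=\kappa_n(t)\kappa_n(u)/\sqrt n$.

By \eqref{heat}, the function $p_{n+r}(\cdot,u)/u$ is $O(n^{-1/2}\varpi_n(u))$ times an $n$-profile. Applying the bounds for $\omega$ in each variable of the symmetric function $q_n$, and using \eqref{mass}, we get
\begin{equation}\label{qbound}
\begin{gathered}
q_n(t,u)\le Cn^{-1/2}\varpi_n(t)\varpi_n(u),\qquad |q_n(z,y)-q_n(t,u)|\le Cn^{-1}\varpi_n(t)\varpi_n(u),\\
\Lambda_n^{\pm\ee_m}(t,I)\le C(1+t_+)(1+u_+).
\end{gathered}
\end{equation}
So the main terms are $O(\pi_n)$, and so is $\Pi_n(t,I)$ by \eqref{loc}. Since $\Lambda_n^\ee$ increases with $\ee$ and $\ee_m$ decreases with $m$, we may increase $m$ by a fixed amount and assume that $B\in\F_m$ and $B'\in\check\F_m$. We may then assume $m\le n/20$. Let $N=\lfloor n/3\rfloor$ and $K=\lfloor N/4\rfloor$.

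\emph{Step 2: truncation at both ends.} In this step $x'=T^nx$ and $s=t+S_nf(x)$, so that $t+S_{n-j}f(x)=s-\check S_jf(x')$. Splitting $S_nf$ at the times $N$ and $n-N$ and using \eqref{mart} gives
\[
s=u+Z_N(x)+Y_{n-2N}(T^Nx)-\check Z_N(x')-h(x)+\check h(x').
\]
Let $\tilde s$ be the same expression with $h_m,\check h_m$ in place of $h,\check h$ in the last two terms. Put
\[
R_j=-\check M_j-\check h_m\circ T^{-j}+\check h_m .
\]
The function $R_j$ is $\check\F_{j+m}$-measurable. By \eqref{trunc}, $|\tilde s-s|\le2e_m$ and $|R_j-\check S_jf|\le2e_m$. For $k\le\infty$ define the intervals
\[
I_k^\pm(x')=\big\{v\in I^{\pm2e_m}:\ v\ge R_j(x')\mp4e_m\text{ for all }1\le j\le k\big\}.
\]
With $A_k^\pm$ as in Section \ref{secBE}, let
\[
E^\pm=\big\{x\in B\cap A^\pm_{[K]}:\ \theta(x)>n-N,\ x'\in B',\ \check\theta(x')>N,\ \tilde s\in I_K^\pm(x')\big\}.
\]
Let $E$ be the event defining $\Pi_n(t,I)$. On $E$ and on $E^\pm$, both $Z_{n-j}(x)$ and $\check Z_j(x')$ differ from $c_0+t+S_{n-j}f(x)$ by a bounded amount, with a bound independent of $c_0$. Hence $E\subset E^+$ if $c_0$ is large.

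On $E^-$ we have $s\in I$, and $t+S_jf\ge0$ for $1\le j\le K$ and for $n-K\le j\le n-1$. We also have $Z_j\ge-C$ for all $j\le n$, and $|Z_n-y|\le C$. On $E^-\setminus E$ there is in addition an index $K<j<n-K$ with $Z_j\le C$. By \eqref{ret2}, applied with the starting point $z+C$,
\begin{equation}\label{Epm}
\nu(E^-)-C\pi_n/\sqrt n\le\Pi_n(t,I)\le\nu(E^+).
\end{equation}

\emph{Step 3: the middle part.} The event $B\cap A^\pm_{[K]}$ and the function $h_m$ are $\F_N$-measurable. The conditions $x'\in B'$ and $\check\theta(x')>N$, and the quantities $\check Z_N(x')$, $\check h_m(x')$ and $I_K^\pm(x')$, depend only on $\eta=\eta_{-N}(x')=\eta_{n-N}(x)$. We condition on $\F_N$ and apply Lemma \ref{lemrefl}(2) for the time $n-2N$, starting from $(\xi_N,Z_N)$, with
\begin{gather*}
\Psi(\eta)=\one_{B'\cap\{\check\theta>N\}}(x'),\qquad y(\eta)=\check Z_N(x')_+,\\
I(\eta)=I_K^\pm(x')-u+\check Z_N(x')+h_m(x)-\check h_m(x'),
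\end{gather*}
where we take $I(\eta)$ empty if $\Psi(\eta)=0$. Integration in $\eta$ against $\nu^+$ is the same as integration in $x'$ against $\nu$. From now on $x$ and $x'$ are independent variables.

When $I(\eta)$ is translated back to $I_K^\pm(x')$, the coset of $Z_N+\gamma_{n-2N}(\xi_N,\eta)$ becomes, by \eqref{coset}, the coset of
\begin{equation}\label{Gamma}
\Gamma(x,x')\equiv t+n\beta+(\gamma^--h_m)(x)+(\gamma^++\check h_m)(x').
\end{equation}
We choose the representative $\Gamma\in[u,u+a)$ in the arithmetic case, and $\Gamma=u$ otherwise. Then $\Gamma$ is $\F_m\otimes\check\F_m$-measurable. By \eqref{tail} for both systems,
\begin{multline}\label{middle}
\nu(E^\pm)=\int_{B'\cap\{\check\theta>N\}}\int_{B\cap A^\pm_{[K]}\cap\{\theta>N\}}
p_{n-2N}\big(Z_N(x),\check Z_N(x')\big)\\
\times\lambda_{\Gamma(x,x')}\big(I_K^\pm(x')\big)\,\nu(dx)\,\nu(dx')+O(\pi_nr'_{n-2N}).
\end{multline}

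\emph{Step 4: the first part.} Fix $x'$. The function $\varphi(x)=\one_B(x)\lambda_{\Gamma(x,x')}(I_K^\pm(x'))$ is bounded and $\F_m$-measurable. By \eqref{heat}, $w(r,\cdot)=p_{n-2N+r}(\cdot,\check Z_N(x'))$ is $O(n^{-1/2})$ times an $N$-profile. By Proposition \ref{propkey} with $m_0=m$, the inner integral in \eqref{middle} equals
\[
\frac{p_{n-N}(z,\check Z_N(x'))}{z}\int_{B\cap A^\pm_{[\infty]}}\lambda_{\Gamma(x,x')}\big(I_K^\pm(x')\big)\,W(dx)+O\Big(\frac{\kappa_n(t)}{\sqrt n}\sqrt{\frac mn}\Big).
\]
After integration over $\{\check\theta>N\}$, the remainder is $O(\pi_n\sqrt{m/n})$.

\emph{Step 5: the last part.} We exchange the integrals, fix $x$, and write
\[
\lambda_\Gamma\big(I_K^\pm(x')\big)=\int\one_{I^{\pm2e_m}}(\Gamma+v)\prod_{j=1}^K\one_{\{\Gamma+v\ge R_j(x')\mp4e_m\}}\,\lambda_0(dv).
\]
Only a bounded set of $v$ contributes. For each such $v$ we apply Proposition \ref{propkey} to the reversed system, with $m_0=m$ and
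\[
\varphi=\one_{B'}\one_{I^{\pm2e_m}}(\Gamma+v),\qquad A_j=\{\Gamma+v\ge R_j\mp4e_m\},\qquad w(r,\cdot)=p_{n-N+r}(z,\cdot).
\]
Let us check the hypotheses. The function $\varphi$ is $\check\F_m$-measurable, and $A_j\in\check\F_{j+m}$. We have $\Gamma+v-R_j=\check Z_j-c_0+O(1)$, with a bound independent of $c_0$. So, for $c_0$ large and a suitable constant $c$,
\[
\{\check Z_j>c\}\subset A_j\subset\{\check Z_j\ge0\}.
\]
The second inclusion shows that $\check W^y=\check W$ on $A_{[\infty]}$. By \eqref{heat}, $w$ is $O(\kappa_n(t)/\sqrt n)$ times an $N$-profile. Finally $W(A^\pm_{[\infty]})/z\le C$. Integrating in $v$ and $x$, we obtain
\begin{multline}\label{final}
\nu(E^\pm)=q_n(z,y)\int_{B\cap A^\pm_{[\infty]}}\int_{B'}\lambda_{\Gamma(x,x')}\big(I_\infty^\pm(x')\big)\,\check W(dx')\,W(dx)\\
+O\Big(\pi_n\Big(r'_{n-2N}+\sqrt{\frac mn}\Big)\Big).
\end{multline}

\emph{Step 6: conclusion.} By \eqref{Gamma} and \eqref{trunc}, the coset of $\Gamma(x,x')$ is a translate, by at most $2e_m$, of the coset of $t+n\beta+b(x')-b(x)$. Moreover
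\[
I_\infty^+(x')\subset I^{2e_m}\cap[\check D(x')-6e_m,\infty),\qquad
I_\infty^-(x')\supset I^{-2e_m}\cap[\check D(x')+6e_m,\infty).
\]
Recall \eqref{sand} and that $\ee_m=8e_m$. It follows that the double integral in \eqref{final} is at most $\Lambda_n^{\ee_m}(t,I)$ for the upper sign, and at least $\Lambda_n^{-\ee_m}(t,I)$ for the lower sign. By \eqref{qbound}, replacing $q_n(z,y)$ by $q_n(t,u)$ costs $O(\pi_n/\sqrt n)$. Together with \eqref{Epm}, this proves the theorem. \qed

\section{Fixed starting points}

\subsection{Proof of Corollaries \ref{corfixed} and \ref{corrate}}
The limit \eqref{lim1} is contained in Theorem \ref{thmW}. For bounded $v$ we have $H_n(v,u)=2v\phi_n(u)+O(n^{-3/2})$, uniformly in $u$. For bounded $t$ and $u$ we have $q_n(t,u)=q_n(0,0)(1+O(1/n))$. So \eqref{lim2} and \eqref{lim3} follow from Theorems \ref{thmBE} and \ref{thmLLT} with $m=\lceil\log^2n\rceil$. This proves Corollary \ref{corfixed}.

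With the same $m$, put $\delta_n=\ee_m+e^{-n}$. Then $\sum_nn\delta_n^s<\infty$ for every $s>0$. Let $(\mu_n)$ be any measures on $\R$ whose masses are bounded on each compact set. In a given compact set, the points $t$ with $\mu_n([t-\delta_n,t+\delta_n])>1/n$ can be covered by $O(n)$ intervals of length $6\delta_n$, as one sees by taking a maximal $3\delta_n$-separated subset. Hence, for all $t$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{dimzero}
\mu_n([t-\delta_n,t+\delta_n])\le1/n\quad\text{for all large }n .
\end{equation}
For $\mu_n=dV$ this gives $V(t+\ee_m)-V(t-\ee_m)\le1/n$, and the first assertion of Corollary \ref{corrate} follows from Theorem \ref{thmBE}.

For the second, let $t$ range over a compact set. Only pairs $(x,x')$ in a set of finite $W\otimes\check W$-measure contribute to $\Lambda_n^{\pm\ee_m}(t,I)$. The two integrands are bounded. They coincide unless $t$ is within $\ee_m$ of $D(x)$, or of the set
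\[
\{\inf I,\ \sup I,\ \check D(x')\}-n\beta-b(x')+b(x)+a\Z .
\]
Let $\mu_n$ be the integral over these pairs of the counting measure of all these points. Then \eqref{dimzero} gives $\Lambda_n^{\ee_m}(t,I)-\Lambda_n^{-\ee_m}(t,I)=O(1/n)$, and Theorem \ref{thmLLT} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thmcounter}}
The idea is to break ties with the barrier according to the time at which the trajectory will later fall below its present level.

\emph{Construction.} Each $S_jf_0$ takes finitely many values. So there is a strictly decreasing sequence $0<\delta_j\le2^{-j}$ such that $S_jf_0(x)<0$ implies $S_jf_0(x)\le-2\delta_j$. Put
\[
\zeta(x)=\inf\{j\ge1:S_jf_0(x)<0\},\qquad \mathcal J=\bigcup_{i\ge1}\big[(4i)!,\,(4i+2)!\big).
\]
Define $\rho(x)=\delta_{\zeta(x)}$ if $\zeta(x)\in\mathcal J$, and $\rho(x)=0$ otherwise, including when $\zeta(x)=\infty$. If $x$ and $x'$ agree on the coordinates $|i|\le j$, then either $\zeta(x)=\zeta(x')$, or both exceed $j-C$. Hence $\rho$ is H\"older continuous. We set
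\[
f=f_0+\rho-\rho\circ T,\qquad n_i^-=(4i+1)!,\qquad n_i^+=(4i+3)! .
\]
The sums $S_kf=S_kf_0+\rho-\rho\circ T^k$ take countably many values, and the supremum $D$ is attained $W$-almost everywhere. Thus $V(t)=W(D\le t)$ is a pure jump function. It is unbounded by \eqref{mass}, so it has infinitely many jumps.

\emph{Reduction.} Fix $t$. To treat \eqref{lim2} and \eqref{lim3} together, put respectively
\begin{align*}
\Omega_n(t')&=\{t+S_nf\ge s\sqrt n,\ \tau_{t'}>n\},& \pi_n&=n^{-1/2},\\
\Omega_n(t')&=\{t+S_nf\in I,\ \tau_{t'}>n-1\},& \pi_n&=n^{-3/2}.
\end{align*}
These events increase with $t'$. By Corollary \ref{corfixed}, $\nu(\Omega_n(t'))/\pi_n$ converges whenever $V$ is continuous at $t'$. As $t'\downarrow t$, its limit tends to the right side of \eqref{lim2} or \eqref{lim3}. As $t'\uparrow t$, it tends to the same expression with $V(t-)$. It is therefore enough to prove the following. For every $\alpha>0$, all sufficiently small $\ee>0$ and all large $i$, we have, outside a set of measure at most $\alpha\pi_n$,
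\begin{equation}\label{incl}
\Omega_n(t+\ee)\subset\Omega_n(t)\ \text{ if }n=n_i^+,\qquad \Omega_n(t)\subset\Omega_n(t-\ee)\ \text{ if }n=n_i^- .
\end{equation}
Indeed, the statements about \eqref{lim1} then follow by integrating those about \eqref{lim2} over $s\ge0$. By \eqref{mom} and \eqref{tail}, the integrand is dominated by $C\min\{1,s^{-3}\}$.

\emph{Good points.} Let $K,L\ge2$ be integers and $0<\ee<1$. Given $x$, call an index $k$ \emph{short} if $\zeta(T^kx)\le L$, and \emph{long} if $n/3\le\zeta(T^kx)\le Ln$. Call $x$ \emph{good} if
\begin{itemize}
\item[(a)] $|t+S_jf(x)|>\ee$ for all $K<j\le n$;
\item[(b)] every index $0\le k\le K$ is short or long.
\end{itemize}
We claim that
\begin{equation}\label{bad}
\limsup_{n\to\infty}\ \pi_n^{-1}\nu\big(x\in\Omega_n(t+1):x\text{ is not good}\big)\le CK^{-1/2}+C_KL^{-1/2}+CK\ee .
\end{equation}
On $\Omega_n(t+1)$ we have $\theta_z>n$ for a fixed large $z$. In the first case, the failure of (a) is bounded by \eqref{ret1}. In the second case, \eqref{ret2} handles the indices $j\le n-K$. For each of the last $K$ indices, Theorem \ref{thmLLT} for non-arithmetic $f$ gives
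\[
\nu(|t+S_jf|\le\ee,\ \tau_{t+1}>j-1)\le(C\ee+o(1))\,n^{-3/2}.
\]
Suppose next that (b) fails at $k$. If $L<\zeta(T^kx)<n/3$, then $Z_j\le C_K$ at the time $j=k+\zeta(T^kx)$, which lies in $[L,n/2]$ for large $n$. By \eqref{ret1} or \eqref{ret2}, this has measure at most $C_KL^{-1/2}\pi_n$. If $\zeta(T^kx)>Ln$, then $\theta_{z+C_K}>Ln$. In the first case \eqref{tail} gives the same bound. In the second case $Z_n$ is bounded, so \eqref{loc}, the Markov property at time $n$ and \eqref{tail} give the bound $C_Kn^{-2}$. This proves \eqref{bad}.

Choose $K$, then $L$, and then $\ee$ so small that the right side of \eqref{bad} is less than $\alpha$. Let $\Sigma$ be the finite set of all numbers $t+S_kf_0(x)+v-v'$ with $x\in\X$, $1\le k\le K$ and $v,v'\in\{0,\delta_1,\dots,\delta_L\}$. We also require
\[
\ee<\delta_L,\qquad \Sigma\cap[-2\ee,2\ee]\subset\{0\}.
\]
It remains to check \eqref{incl} for good points and large $i$. By (a), only the times $1\le k\le K$ need attention. By (b), for such $k$ there is $y_k\in\Sigma$ with
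\begin{equation}\label{split}
t+S_kf(x)=y_k+\rho(x)\one_{\{0\text{ is long}\}}-\rho(T^kx)\one_{\{k\text{ is long}\}}.
\end{equation}

\emph{The times $n=n_i^+$.} For large $i$, the interval $[n/3,Ln]$ is disjoint from $\mathcal J$. So the last two terms of \eqref{split} vanish, and $t+S_kf(x)\in\Sigma$. If this number is at least $-\ee$, it is non-negative. This is the first inclusion in \eqref{incl}.

\emph{The times $n=n_i^-$.} For large $i$, we have $[n/3,Ln]\subset\mathcal J$. Let $x\in\Omega_n(t)$ be good, and suppose that $0\le t+S_kf(x)<\ee$ for some $1\le k\le K$. If $k$ is short, put $j=\zeta(T^kx)\le L$. Then
\[
S_{k+j}f(x)-S_kf(x)\le S_jf_0(T^kx)+\rho(T^kx)\le-\delta_j<-\ee ,
\]
which contradicts $\tau_t(x)>n-1$. So $k$ is long, and $\rho(T^kx)>0$. For large $i$ the last two terms of \eqref{split} are smaller than $\ee$, which forces $y_k=0$.

If $0$ is short, then \eqref{split} gives $t+S_kf(x)=-\rho(T^kx)<0$, a contradiction. If $0$ is long, then $\zeta(x)>k$, so $S_kf_0(x)\ge0$. It follows that $\zeta(T^kx)\le\zeta(x)-k<\zeta(x)$. Since $(\delta_j)$ is strictly decreasing, $t+S_kf(x)=\rho(x)-\rho(T^kx)<0$, again a contradiction. This proves the second inclusion in \eqref{incl}, and the theorem. \qed

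\subsection{Proof of Proposition \ref{propcont}}
(1) For $z$ large, the jump of $V$ at $t$ is $W(D=t)\le\sum_{k\ge1}W^z(t+S_kf=0)$. Fix $k$. Let $F_n\in\F_n$ be the set of points which share their coordinates $j<n$ with some zero of $t+S_kf$. On $F_n$ the function $t+S_kf$ is exponentially small in $n$, so $\nu(F_n)=o(n^{-1/2})$. By \eqref{Wz}, H\"older's inequality and \eqref{mom},
\[
W^z(t+S_kf=0)\le W^z(F_n)\le C\nu(F_n)^{2/3}\,\E\big((1+Z_n)^3;\theta>n\big)^{1/3}\longrightarrow0 .
\]

(2) Enumerate the cylinders of $\X$ as $B_1,B_2,\dots$, and put $\rho=\sum_ic_iX_i\one_{B_i}$. Here the $X_i$ are independent and uniform on $[-1,1]$, and the $c_i>0$ are so small that the H\"older norm of $\rho$ is always below a prescribed bound. The function $\tilde f=f+\rho-\rho\circ T$ has the same measure $W$ as $f$.

Let $x\ne x'$, with $x$ not periodic, and let $k,l\ge1$. The signed measure $\delta_x-\delta_{T^kx}-\delta_{x'}+\delta_{T^lx'}$ gives positive mass to $x$, so it does not vanish on some $B_i$. Hence $S_k\tilde f(x)\ne S_l\tilde f(x')$ almost surely. Since $W$ is $\sigma$-finite and has no atoms, this applies to $W\otimes W$-almost every pair $(x,x')$.

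Let $\tilde D=\sup_{k\ge1}(-S_k\tilde f)$. This supremum is attained $W$-almost everywhere. By Fubini's theorem, almost surely the set $\{(x,x'):\tilde D(x)=\tilde D(x')\}$ is $W\otimes W$-null. Therefore $W(\tilde D=t)=0$ for every $t$, which is the required continuity. \qed

\end{document}
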